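\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\numberwithin{equation}{section}

\def\IC{\mathbb{C}}\def\IP{\mathbb{P}}\def\IB{\mathbb{B}}\def\IS{\mathbb{S}}
\def\CB{{\cal B}}\def\CF{{\cal F}}\def\CH{{\cal H}}\def\CI{{\cal I}}
\def\CL{{\cal L}}\def\CO{{\cal O}}\def\CT{{\cal T}}
\def\fh{\mathfrak{h}}\def\fS{\mathfrak{S}}
\def\db{\bar\partial}\def\dl{\mathsf{d}}\def\ve{\varepsilon}

\begin{document}

\begin{titlepage}
\vfill
\begin{center}
{\Large\bf Chiral Spectrum and Index of the\\[2mm] Nonrelativistic M2-Brane Theory}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
\noindent
We determine the chiral operators of the nonrelativistic $U(N)_k\times U(N)_{-k}$ ABJM model with 14 supercharges, at finite $N$ and $k$, in two classes of sectors. In the first, both Young diagrams fit in an $N\times(k-N)$ rectangle. This covers every state with $n<k$ particles and extends to $n=N(k-N)$. Here we prove that the products of chiral fields are normalizable, exhaust the chiral spectrum, and obey the sharp bound $\Delta\ge (n+1)/2$. The second is the sector of unit monopole charge, where counting chiral fields gives the wrong answer. It has additional chiral primaries of dimension $k-2s$, for $1\le s<\min(N,k-N)$, each containing $s$ anti-chiral fields. In both cases we show that the two-body interaction fixes the quantum theory, and we obtain the superconformal index in closed form.
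\end{abstract}
\vfill
\end{titlepage}

\tableofcontents

\section{Introduction and Concluding Remarks}

Field theories with Schr\"odinger symmetry have an operator-state map, under which scaling dimensions become the energies of particles in a harmonic potential \cite{NS}. When the particles couple to a Chern-Simons field they are anyons, and only a small part of their spectrum is known exactly; see \cite{Kom} for a recent account of the abelian case. With supersymmetry one may hope to find at least all the short multiplets.

The nonrelativistic limit of the mass-deformed ABJM model \cite{ABJM} is a theory of this kind with 14 supercharges. It was constructed by Lee, Lee and Lee \cite{LLL} and by Nakayama, Sakaguchi and Yoshida \cite{NSY}. Its operators of nonzero particle number obey the unitarity bounds \cite{LLL,Nak}
\begin{equation}\label{old}
 \Delta\ge1\ ,\qquad \Delta\ge|Y|\ ,\qquad Y\equiv J-\tfrac32\tilde R\ ,
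\end{equation}
and those with $\Delta=Y$ are called chiral. Ref.~\cite{LLL} identified the chiral fields of the abelian model and proposed that their nonabelian flux-charge composites remain chiral. It left open which products of these are chiral, and what the superconformal index is.

There has been partial progress. The index of \cite{Nak} counts singlets of particle number zero, which annihilate the vacuum. Nakayama and Rey \cite{NR} stressed that local operators of nonzero norm must carry monopole charge. Doroud, Tong and Turner \cite{DTT1,DTT2} expressed the dimension of a product of chiral fields in terms of quadratic Casimirs; related exact wave functions appear in \cite{ILO}. They also found that such products can be non-normalizable when the interaction is attractive. Turner \cite{Turner} included the fusion rules, and matched the resulting counting of chiral fields across bosonization dualities with fundamental matter. These works take the products of chiral fields to be the whole protected spectrum. In the ABJM model this needs to be examined, since attractive and repulsive channels are present together and anomalous dimensions are not small.

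In this work we compute the chiral spectrum directly from the supercharge. A sector of $n$ particles is labelled by two Young diagrams $\lambda,\mu$ with $n$ boxes. We call a diagram {\it small} if it has at most $N$ rows and at most $k-N$ columns. For $n<k$ only small diagrams occur. When $\lambda$ and $\mu$ are small, we prove that every product of chiral fields and holomorphic derivatives gives a normalizable chiral state, and that there are no others. Their dimensions agree with the Casimir formula of \cite{DTT2}. For these states the first bound in (\ref{old}) improves to the sharp bound
\begin{equation}
 \Delta\ \ge\ \frac{n+1}{2}\ .
\end{equation}

We then solve the sector $\lambda=\mu=(k-N+1,1^{N-1})$, which has $n=k$ and describes the local gauge-invariant operators of unit monopole charge. It contains chiral primaries with
\begin{equation}
 \Delta=k-2s\ ,\qquad 1\le s<\min(N,k-N)\ ,
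\end{equation}
made of $k-s$ chiral and $s$ {\it anti-chiral} fields. No state with this field content is chiral in the free theory, so a counting of chiral letters misses them. The index in the two cases is given in (\ref{index1}) and (\ref{index2}).

Our starting point is the usual canonical quantization of Chern-Simons particles, reviewed in Sec.~2. We take it as the definition of the quantum theory, and all proofs refer to the resulting many-body problem. The supercharge becomes a Dolbeault operator with a metric that is singular where particles collide. We study it by adapting Cheeger's method for $L^2$ cohomology on cones \cite{Cheeger,BL}. Superconformal indices on cones have been computed by resolving the singularity \cite{DZ,Ray}, and can be ambiguous when the supercharge is not essentially self-adjoint \cite{Ray}. We use no resolution, and we show that the above sectors have no such ambiguity. The feature of the ABJM model that makes this possible is a partial cancellation between the two gauge groups. It makes the attraction in a cluster grow at most linearly with the number of particles.

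Several questions remain. We do not determine the long multiplets, nor the sectors with $n>k$ in which a diagram is not small. The latter include all higher monopole charges. Some restriction on the sectors is needed: at the end of Sec.~4.2 we exhibit one in which the two-body interaction does not fix the theory. It would be interesting to derive the missing boundary condition from the relativistic model, and to identify the operators of dimension $k-2s$ in a gravity dual.

Sec.~2 sets up the many-body problem. Sec.~3 analyzes multiple collisions and reduces the chiral spectrum to sheaf cohomology on a projective space. Sec.~4 evaluates this cohomology and the index.

\section{The Many-body Problem of the Nonrelativistic ABJM Model}

\subsection{Particles and supercharges}

We use the conventions of \cite{LLL} with $2m=1$, but write $\phi$ for the scalar fields and keep $z=(x_1+ix_2)/\sqrt2$ for positions. The creation operators $\bar\phi^i,\bar\psi_a$ are chiral, with $Y=1$ and spins $0,\frac12$. The operators $\bar\psi_i,\bar\phi^a$ are anti-chiral, with $Y=-1$ and spins $-\frac12,0$. Here $a$ and $i$ are doublet indices of $SU(2)_1\times SU(2)_2$. The dynamical supercharge is
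\begin{equation}\label{Qplus}
 Q_+=i\int d^2x\ {\rm Tr}\big(-\epsilon_{ab}\bar\phi^aD_+\psi^b+\epsilon^{ij}\bar\psi_iD_+\phi_j\big)\ .
\end{equation}
With the conformal supercharge $S_+$ one forms $\hat S_+=Q_++iS_+$ and $\hat Q_-=\hat S_+^\dagger$, which obey
\begin{equation}\label{alg}
 \{\hat Q_-,\hat S_+\}=\hat L_0-Y\ .
\end{equation}
Here $\hat L_0=H+K$ is the Hamiltonian in the harmonic potential, with eigenvalue $\Delta$.

Let $W=\IC^{2|2}$ be the span of the four chiral flavors. The flavor space of one particle is $W\oplus\theta W$, where $\theta$ is the odd map from chiral to anti-chiral flavors in (\ref{Qplus}). On $n$ particles at positions $z_A$ one has
\begin{equation}
 \hat S_+=-i\sqrt2\sum_{A=1}^n\theta_A\big(D_{\bar z_A}+\tfrac12z_A\big)\ .
\end{equation}
We identify $\theta_A$ with $d\bar z_A$ and write wave functions as $e^{-|z|^2/2}u$. A state with $q$ anti-chiral particles is then a $(0,q)$-form $u$, and $\hat S_+=-i\sqrt2\,\db$. By (\ref{alg}) the chiral states are the solutions of
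\begin{equation}\label{harm}
 \db u=\db^\dagger u=0\ ,\qquad \int|u|^2e^{-|z|^2}<\infty\ .
\end{equation}
It remains to specify the bundle in which $u$ takes values, and the domain of $\db$.

\subsection{Solutions of the Gauss laws}

For particles at fixed distinct points, the solutions of a Chern-Simons Gauss law form a space of conformal blocks \cite{Witten}. In holomorphic gauge the covariant derivative becomes the Knizhnik-Zamolodchikov connection \cite{LeeOh,BJP}. We denote by $k$ the denominator of this connection, so that the $SU(N)$ current algebra has level $k-N$.\footnote{This is the level in the Lagrangian if one uses a regulator with no one-loop shift. With a Yang-Mills regulator our $k$ is the shifted level \cite{NR,Turner}.} We assume $2\le N<k$, since for $N=1$ the particles are free.

The total charge is a Young diagram $\lambda$ with $n$ boxes. It is {\it allowed} if it has at most $N$ rows and $\lambda_1-\lambda_N\le k-N$. The subspace of weight $\lambda$ in $(\IC^N)^{\otimes n}$, modulo the images of the lowering operators, is the irreducible representation $V^\lambda$ of the permutation group $\fS_n$. It carries the flat connection
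\begin{equation}\label{KZ}
 \nabla=d+\frac1k\sum_{A<B}P_{AB}\ d\log(z_A-z_B)\ ,
\end{equation}
where $P_{AB}$ are the transpositions. We need three known properties of the bundle $E_\lambda$ of conformal blocks, which we take in its coinvariant form.
\begin{enumerate}
\item[(a)] $E_\lambda$ is the quotient of $V^\lambda$ by the image of $(\sum_Az_A\,t_A)^h$, where $h=k-N+1-\lambda_1+\lambda_N$. Here $t_A$ changes the color of particle $A$ from $1$ to $N$, and the operator acts on the subspace of weight $\lambda+h(1,0,\ldots,0,-1)$. The connection (\ref{KZ}) descends to $E_\lambda$ \cite{FSV}.
\item[(b)] $E_\lambda$ has a positive hermitian metric preserved by $\nabla$ \cite{Belkale}. By averaging we take it to be $\fS_n$ invariant.
\item[(c)] Near a configuration where the particles coincide in clusters, $E_\lambda$ is isomorphic, as a flat bundle, to a direct sum of products $\boxtimes_iE_{\lambda^{(i)}}$. There is one allowed diagram $\lambda^{(i)}\subset\lambda$ for each cluster \cite{TUY}.
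\end{enumerate}
Any two flat metrics are uniformly equivalent, so (c) preserves square integrability.

The weight in (a) has last entry $\lambda_1-(k-N+1)$. It does not occur in $(\IC^N)^{\otimes n}$ if $\lambda_1\le k-N$. Hence $E_\lambda$ is the trivial bundle $V^\lambda$ when $\lambda$ is small. If an allowed diagram is not small, then $\lambda_N\ge1$, and so $n\ge\lambda_1+N-1\ge k$. Thus all allowed diagrams with $n<k$ are small. At $n=k$ the only exception is
\begin{equation}
 \lambda_*=(k-N+1,1^{N-1})\ .
\end{equation}

The two gauge groups have opposite levels. The sector $(\lambda,\mu)$ is therefore described by
\begin{equation}
 E=E_\lambda\otimes E_\mu^*\ ,
\end{equation}
where $\lambda$ refers to $U(N)_{-k}$ and $\mu$ to $U(N)_k$. States are $\fS_n$-invariant forms with values in $E\otimes W^{\otimes n}$, and we count each multiplet of the global part of the gauge group once. The factor $W^{\otimes n}$ and the projection to invariants commute with $\db$. We drop them until Sec.~4.

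On $V^\lambda$ the sum $\sum_{A<B}P_{AB}$ equals the total content $c(\lambda)=\sum(j-i)$, where the sum is over the boxes in row $i$ and column $j$. We put
\begin{equation}
 \gamma=\frac{c(\lambda)-c(\mu)}{k}\ .
\end{equation}
Rotations and dilatations act on sections of $E$ by parallel transport, and on forms by pull-back. We call the rotation charge the {\it weight} $w\in\gamma+\mathbb Z$. By (\ref{KZ}), a holomorphic section of degree $\ell$ has weight $\ell+\gamma$, and its norm scales as $|z|^{\ell+\gamma}$. Each $d\bar z_A$ has weight $-1$, so the orbital angular momentum is $w+q$. Adding the charges of Sec.~2.1 gives
\begin{equation}\label{charges}
 Y=w-q+n\ ,\qquad J=w+\tfrac12(q+n_F)\ ,
\end{equation}
where $n_F$ is the number of odd factors in $W^{\otimes n}$.

\subsection{Contact interactions}

Let $Z\subset\IC^n$ be the set where at least two of the equations $z_A=z_B$ hold. It has complex codimension two. The bundle $E_\lambda$ has a holomorphic extension to $\IC^n\setminus Z$ on which $\nabla$ has simple poles with residue eigenvalues $\pm1/k$, as in (\ref{KZ}). This extension is unique because $2/k$ is not an integer \cite{Deligne}. In particular it is compatible with (c). Near a two-body collision, $E$ then has an orthogonal holomorphic frame with norms
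\begin{equation}\label{alpha}
 |z_A-z_B|^\alpha\ ,\qquad \alpha=\frac{P^\lambda_{AB}-P^\mu_{AB}}{k}\in\Big\{0,\pm\frac2k\Big\}\ .
\end{equation}

The supercharge (\ref{Qplus}) has no contact term. Accordingly we compute $\db u$ as a distribution on $\IC^n\setminus Z$, in these frames. The domain of $\db$ consists of all $u$ for which $u$ and $\db u$ are normalizable. This defines a closed operator, because $|\alpha|<1$ makes normalizable forms locally integrable. The Hamiltonian is then given by (\ref{alg}).

With this domain, wave functions of chiral bosons behave as $|z_A-z_B|^\alpha$. This is the boundary condition of the supersymmetric fixed point \cite{DTT1,DTT2}. It also agrees with the quartic potential of \cite{LLL}, which acts on two $\bar\phi^i$ quanta as $4\pi\alpha\,\delta^2(x_A-x_B)$ and shifts their lowest level by $\alpha$ at first order. We have imposed nothing on $Z$, and we return to this point in Sec.~3.5.

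For local arguments we write $\CL^q$ for the sheaf on $\IC^n$ of $E$-valued $(0,q)$-forms $u$ such that $u$ and $\db u$ are locally square integrable. These sheaves admit smooth partitions of unity. The center of mass decouples, and we use the same notation on the space $\fh=\{\sum_Az_A=0\}$ of relative coordinates.

\section{Collisions, Cohomology and Boundary Conditions}

\subsection{A bound on the attraction}

Let $\lambda$ and $\mu$ be small. Summing over the nonempty rows gives
\begin{equation}
 c(\lambda)\le\sum_i\frac{\lambda_i(\lambda_i-1)}2\le\frac{\lambda_1}2\sum_i(\lambda_i-1)\le\frac{(k-N)(n-1)}2\ .
\end{equation}
The same estimate for columns gives $-c(\mu)\le N(n-1)/2$. Adding the two, and also exchanging $\lambda$ with $\mu$, we find
\begin{equation}\label{gam}
 |\gamma|\le\frac d2\ ,\qquad d=\dim_\IC\fh=n-1\ .
\end{equation}

It is convenient to treat several clusters at once. By a {\it cluster model} we mean a product $\boxtimes_i(E_{\lambda^{(i)}}\otimes E^*_{\mu^{(i)}})$, with all diagrams small, on the product $\fh$ of the relative spaces of the clusters. Its holomorphic bundle is trivial, with fiber $V=\bigotimes_iV^{\lambda^{(i)}}\otimes V^{\mu^{(i)}}$. Both $d$ and $\gamma$ add over the clusters, so (\ref{gam}) still holds.

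We will prove the following statement by induction on $d$.
\begin{quote}
(P) {\it For every cluster model and every $l\ge0$, the complex $\CL^\bullet$ on $\fh\times\IC^l$ is a resolution of $\CO\otimes V$.}
\end{quote}
That is, every holomorphic section is locally square integrable, and every closed form of positive degree is locally exact. By (c), near a point $z^0\ne0$ of $\fh$ the model is a sum of cluster models of smaller $d$, multiplied by flat directions for the positions of the clusters. At each step only the vertex $0\in\fh$ is new.

\subsection{Radial decomposition}

Consider a cluster model with $d\ge2$, or any sector with $n=k$. In either case only cluster models of smaller dimension occur away from the vertex. Suppose that (P) holds for these. Then $\CL^\bullet$ resolves a vector bundle $\CF$ on $\fh\setminus0$. By Hartogs' theorem, $\CF$ is the unique vector bundle that extends the bundle of Sec.~2.3 across $Z\setminus0$. For a cluster model this gives $\CF=\CO\otimes V$.

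Put $r=|z|=e^\sigma$ and $\vartheta=\db\log r^2$, so that $|\vartheta|=1/r$. We call a form of weight $w$ {\it basic} if it is homogeneous of degree $w$ under dilatations and its contraction with $\sum\bar z\,\partial_{\bar z}$ vanishes. Let $\CB^q_w$ be the Hilbert space of basic $q$-forms that are square integrable on the unit sphere. We write $\dl$ for $\db$ acting on basic forms.

Near the line through $z^0$, a basic form is determined by its restriction to the affine hyperplane through $z^0$ orthogonal to $z^0$. On this hyperplane we again have cluster models times flat directions. By (P), the basic forms therefore give a fine resolution of the sheaf $\CF_w$ on $\IP(\fh)=\IP^{d-1}$ of holomorphic sections of weight $w$. Thus
\begin{equation}
 H^q(\CB_w,\dl)=H^q(\IP^{d-1},\CF_w)\equiv H^q_w\ .
\end{equation}
These spaces are finite dimensional, so $\dl$ has closed range. The Hodge decomposition \cite{BL} gives the orthogonal projection $\Pi$ on harmonic forms and a bounded operator $\kappa$ with $\dl\kappa+\kappa\dl=1-\Pi$.

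Any $q$-form of weight $w$ can be written uniquely as $u=a(\sigma)+\vartheta\wedge b(\sigma)$, with $a(\sigma)\in\CB^q_w$ and $b(\sigma)\in\CB_w^{q-1}$. Since $\db\sigma=\vartheta/2$ and $\db\vartheta=0$,
\begin{equation}\label{dbar}
 \db u=\dl a+\vartheta\wedge\big(\tfrac12a'-\dl b\big)\ .
\end{equation}
The pointwise norm of a basic $q$-form scales as $r^{w-q}$. Without the Gaussian factor we therefore have
\begin{equation}\label{norm}
 \|u\|^2=\int\big(\|a\|^2+\|b\|^2\big)e^{2\ve\sigma}d\sigma\ ,\qquad \ve\equiv w-q+d\ .
\end{equation}
Define $Gu=\kappa a-\vartheta\wedge\kappa b$, and let $\Pi$ act on both $a$ and $b$. Equations (\ref{dbar}) and (\ref{norm}) give
\begin{equation}\label{hom}
 \db G+G\db=1-\Pi\ ,\qquad \db\,\Pi=\Pi\,\db\ ,\qquad \|r^{-1}Gu\|\le C_w\|u\|\ .
\end{equation}
The estimate holds with any additional radial weight. The identities hold on the whole domain of $\db$. To see this, first convolve $u$ in $\sigma$, which puts $a$ and $b$ in the domain of $\dl$, and then remove the convolution.

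For a cluster model $\CF_w=\CO(w-\gamma)\otimes V$. This has cohomology only in the following two cases, where we use (\ref{gam}) and $d\ge2$:
\begin{equation}\label{gap}
\begin{array}{lll}
 q=0\ , & w\ge\gamma\ , & \ve\ge\gamma+d\ge1\ ,\\[1mm]
 q=d-1\ ,\quad & w\le\gamma-d\ ,\quad & \ve\le\gamma+1-d\le0\ .
\end{array}
\end{equation}

\subsection{Exactness at multiple collisions}

We now carry out the induction. A closed zero-form is holomorphic away from $Z$ and extends by Hartogs' theorem. Conversely, a constant section is locally square integrable away from the vertex by induction. It is square integrable at the vertex because $\gamma+d>0$ for $d\ge1$. This proves (P) in degree zero.

Let $\IB$ be the unit ball in $\fh$. We claim that every closed $L^2$ form $u$ of degree $q\ge1$ on $\IB$ has an $L^2$ primitive on $\frac12\IB$. For $d=0$ there is nothing to prove.

\paragraph{Two-body collisions: $d=1$.}
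We use the Cauchy transform in the frame (\ref{alpha}). For $0<\alpha<1$ its kernel, referred to the unweighted $L^2$ space, is bounded by a multiple of
\begin{equation}
 \frac{|z|^\alpha}{|z'|^\alpha\,|z-z'|}\le\frac1{|z-z'|}+\frac{1}{|z'|^{\alpha}\,|z-z'|^{1-\alpha}}\ .
\end{equation}
On the disc the first term is bounded by Young's inequality, and the second is Hilbert-Schmidt. For $\alpha<0$ we transpose the kernel, and for $\alpha=0$ only the first term is needed. This proves the claim.

\paragraph{Higher collisions: $d\ge2$.}
We first show that $u$ is exact on $\IB\setminus0$. By induction the obstruction lies in $H^q(\IB\setminus0,\CO)\otimes V$. This vanishes unless $q=d-1$. In that degree it consists of Laurent series in which every coordinate has a negative power, as one sees from the \v Cech cover by the complements of the coordinate hyperplanes. The cover is rotation invariant, so taking the class commutes with taking the component $u_w$ of weight $w$. It is therefore enough to show that each $u_w$ is exact.

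Write $u_w=a+\vartheta\wedge b$. By (\ref{dbar}), $\Pi a$ does not depend on $\sigma$. If it were nonzero, (\ref{gap}) would give $\ve\le0$, and the norm (\ref{norm}) would diverge at $\sigma=-\infty$. Hence $\Pi a=0$. Then (\ref{hom}) gives
\begin{equation}
 u_w=\db\Big(Gu_w+2\int^\sigma\Pi b\Big)\qquad\text{on }\IB\setminus0\ .
\end{equation}

Thus $u=\db v$ on $\IB\setminus0$, with no control yet on $v$ near the vertex. Choose a smooth function $\chi$ of compact support in $\IB$ that equals one on $\frac12\IB$. The form $\chi u+\db\chi\wedge v$ is closed, square integrable and compactly supported, and it equals $u$ on $\frac12\IB$. We may therefore assume that $u$ has compact support in $\IB$. For each weight, set
\begin{equation}\label{prim}
 g_w(\sigma)=\left\{\begin{array}{ll}
 -2\int_\sigma^0b\ ,\quad&\ve>-\frac12\ ,\\[2mm]
 2\int_{-\infty}^\sigma b\ ,&\ve\le-\frac12\ .\end{array}\right.
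\end{equation}
Young's inequality on $\sigma<0$ gives, in the two cases respectively,
\begin{equation}\label{hardy}
 \|e^{(\ve+1)\sigma}g_w\|_2\le\frac2{\ve+1}\|e^{(\ve+1)\sigma}b\|_2\ ,\qquad
 \|e^{\ve\sigma}g_w\|_2\le\frac2{|\ve|}\|e^{\ve\sigma}b\|_2\ .
\end{equation}
The norm of the $(q-1)$-form $g_w$ is $\|e^{(\ve+1)\sigma}g_w\|_2$. Since $e^\sigma\le1$, both cases give $\|g_w\|\le4\|u_w\|$.

We have $g_w'=2b$, and closedness gives $a'=2\dl b$. So the pairing of $\dl g_w-a$ with any test form on $\IP^{d-1}$ is independent of $\sigma$. In the first case it vanishes near $\sigma=0$. In the second it is square integrable against $e^{2\ve\sigma}d\sigma$, and again vanishes. Hence $\db g_w=u_w$. The bound is uniform in $w$ and different weights are orthogonal, so $\sum_wg_w$ is the required primitive.

\paragraph{Flat directions.}
By the closed graph theorem, the primitive of least norm on $\frac12\IB$ is a bounded linear function of $u$. Now add a disc with coordinate $t$. Let $\Pi_0$ be the projection on holomorphic $L^2$ functions of $t$. Let $T$ be the bounded operator with $\partial_{\bar t}T=1$ and $T\partial_{\bar t}=1-\Pi_0$.

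A closed form $u=u_0+d\bar t\wedge u_1$ obeys $\partial_{\bar t}u_0=\db'u_1$, where $\db'$ acts on the other variables. Pairing with test forms in those variables, we obtain
\begin{equation}
 u=\db(Tu_1)+\Pi_0u_0\ .
\end{equation}
Repeating this for $l$ discs leaves an orthogonal series $\sum_I t^Iu^{(I)}$ over monomials. Its coefficients are closed $q$-forms on $\IB$, and we apply the bounded primitive term by term. This completes the proof of (P).

\subsection{Zero modes in the harmonic potential}

The decomposition of Sec.~3.2 is now available for small $\lambda,\mu$ with $n\ge3$, and for every sector with $n=k$. We restore the Gaussian $e^{-r^2}$ and solve (\ref{harm}) on $\fh$ at fixed weight. The projection $\Pi$ is orthogonal and commutes with $\db$, so its kernel and image can be treated separately.

Let $u$ be closed with $\Pi u=0$, and put $\chi_R=\chi(z/R)$. By (\ref{hom}),
\begin{equation}
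 \db(\chi_RGu)=\chi_Ru+\db\chi_R\wedge Gu\ \longrightarrow\ u\qquad(R\to\infty)\ ,
\end{equation}
because $\db\chi_R$ is supported at $r\sim R$ and is bounded by a constant times $1/r$. A zero mode is orthogonal to all exact forms, so there is none with $\Pi u=0$.

On the image of $\Pi$, each harmonic form $\eta\in H^q_w$ gives a one-dimensional problem $a\,\eta\mapsto\frac12a'\,\vartheta\wedge\eta$. A form $b\,\vartheta\wedge\eta$ orthogonal to the image has $b\propto r^{2-2\ve}e^{r^2}$, which is not normalizable. The kernel consists of constant $a$, which is normalizable exactly when $\ve>0$.

The center of mass is a free oscillator. Its zero modes are the powers $z_{\rm cm}^p$. Using (\ref{charges}), we arrive at
\begin{equation}\label{master}
 \CH^{\rm chiral}_{\lambda\mu}=\IC[z_{\rm cm}]\otimes\bigoplus_{w-q+n>1}\Big(H^q(\IP^{n-2},\CF_w)\otimes W^{\otimes n}\Big)^{\fS_n}\ ,
 \qquad \Delta=w-q+n+p\ .
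\end{equation}
The states with $p=0$ are superconformal primaries. Indeed, the lowering operators of the boosts act only on the center of mass, and $\hat S_+$ annihilates every chiral state. The remaining lowering operators, $\hat S_-$ and $\hat L_{-1}$ in the notation of \cite{LLL}, would make $\Delta-Y$ negative.

\subsection{Absence of many-body contact parameters}

One could try to define a different theory by restricting the domain of $\db$ at $Z$. We show that this is impossible, provided that no $H^q_w$ with
\begin{equation}\label{window}
 0<\ve<1
\end{equation}
is nonzero. More precisely, the forms in the domain that vanish near $Z$ are then dense in the graph norm $\|u\|+\|\db u\|$. Every closed realization of $\db$ with the two-body condition of Sec.~2.3 contains these forms, and so it coincides with ours. By (\ref{gap}), the proviso holds for all cluster models.

By a partition of unity and induction on $d$, it suffices to approximate a compactly supported form by forms that vanish near the vertex. Fourier expansion removes the flat directions and fixes $w$. Let $\rho_\delta=1-\chi_\delta$. If $\Pi u=0$, we take
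\begin{equation}
 u_\delta=\rho_\delta u+\db\rho_\delta\wedge Gu\ ,\qquad
 \db u_\delta=\rho_\delta\db u+\db\rho_\delta\wedge G\db u\ .
\end{equation}
The second formula, and the convergence to $u$ and $\db u$ as $\delta\to0$, follow from (\ref{hom}).

On the image of $\Pi$, the forms $b\,\vartheta\wedge\eta$ are closed and can simply be truncated. For $a\,\eta$ the graph norm is equivalent to $\|e^{\ve\sigma}a\|_2+\|e^{(\ve-1)\sigma}a'\|_2$. There are two cases.
\begin{itemize}
\item $\ve\le0$. The derivative $a'$ is integrable at $-\infty$, and normalizability forces $a(-\infty)=0$. The second estimate in (\ref{hardy}), with exponent $\ve-1$, gives $e^{(\ve-1)\sigma}a\in L^2$. Ordinary cutoffs then converge.
\item $\ve\ge1$. We first set $a'$ to zero for $\sigma<-L$. This converges as $L\to\infty$, by the first estimate in (\ref{hardy}) with exponent $\ve$. We then bring the remaining constant linearly to zero over an interval of length $L'$. The squared norm of the added derivative is $O(1/L')$, and the function converges by dominated convergence.
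\end{itemize}
This proves the density. Inside the window (\ref{window}), on the other hand, $a(-\infty)$ is a nonzero continuous functional on the domain. There one has a real choice of whether to set it to zero.

\section{Chiral Operators and the Index}

\subsection{Flux-charge composites}

Let $\lambda$ and $\mu$ be small. For $n\ge3$, (\ref{gap}) shows that (\ref{master}) keeps all of $H^0$ and nothing else. For $n=2$ the same conclusion follows directly in the frame (\ref{alpha}). Closed zero-forms are holomorphic, and all polynomials are normalizable since $\alpha>-1$. A one-form annihilated by $\db^\dagger$ is $|z|^{-2\alpha}e^{|z|^2}d\bar z$ times an anti-holomorphic function, which is not normalizable. For $n=1$ the particle is free.

We conclude that {\it for all small $\lambda,\mu$ the chiral states are exactly}
\begin{equation}\label{res1}
 \CH^{\rm chiral}_{\lambda\mu}=\Big(\IC[z_1,\ldots,z_n]\otimes V^\lambda\otimes V^\mu\otimes W^{\otimes n}\Big)^{\fS_n}\ ,\qquad
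 \Delta=n+\ell+\frac{c(\lambda)-c(\mu)}k\ ,
\end{equation}
where $\ell$ is the degree of the polynomial. This is the space of products of $n$ fields $\bar\phi^i,\bar\psi_a$ with $\ell$ derivatives $D_+$, in the representation $(\lambda,\mu)$. In these sectors the proposal of \cite{LLL} therefore holds at finite coupling, for the composites and for all their products. The list is complete, and by Sec.~3.5 it depends on no further parameter.

Combining (\ref{res1}) with (\ref{gam}), we obtain
\begin{equation}
 \Delta\ \ge\ \frac{n+1}2+\ell\ .
\end{equation}
Equality holds for $k=2N$, $n=N$, $\lambda=(1^n)$ and $\mu=(n)$. The states with $\ell=0$ then form the graded antisymmetric power of $W$, which is nonzero because $W$ contains fermions. For comparison, in the attractive abelian theory of \cite{DTT1} the dimension $n-n(n-1)/2k$ falls to the unitarity bound at $n=2k$. Nothing similar happens in the small sectors, although they extend to $n=N(k-N)$.

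\subsection{Monopole operators}

A local gauge-invariant operator has integer magnetic flux, so by the Gauss law its particle number is a multiple of $k$ \cite{NR}. One unit of flux screens the representation ${\rm Sym}^{k-N}\otimes\det$, whose diagram is $\lambda_*$. The local operators of least positive particle number thus belong to the sector $\lambda=\mu=\lambda_*$. Here $n=k$, $d=k-1$ and $\gamma=0$.

We first identify the bundle. A basis vector of weight $\lambda_*$ is specified by the particles $A_2,\ldots,A_N$ that carry the colors $2,\ldots,N$. We send it to $e_{A_2}\wedge\cdots\wedge e_{A_N}$, where $e_A$ is the projection to $\fh$ of the $A$-th unit vector. This map kills the images of the lowering operators, and identifies $V^{\lambda_*}$ with $\Lambda^{N-1}\fh$. In (a) we have $h=1$, and the image of $\sum_Az_At_A$ is $z\wedge\Lambda^{N-2}\fh$. Therefore\footnote{This is the familiar reducibility of the Burau representation and its exterior powers at a root of unity. Compare the Koszul resolution for Cherednik algebras in \cite{BEG}.}
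\begin{equation}
 E_{\lambda_*}=\Lambda^{N-1}\CT\ ,\qquad \CT_z=\fh/\IC z\ .
\end{equation}
The right side is a vector bundle on all of $\fh\setminus0$, and its residues are induced by $P_{AB}/k$. It is thus the extension required in Sec.~3.2.

The bundle $\CT$ is the quotient bundle $\fh/\CO(-1)$ of rank $k-2$ on $\IP^{k-2}$. Put $j=\min(N,k-N)-1$, so that $2j\le k-2$. The Pieri rule gives
\begin{equation}\label{pieri}
 \CF_w={\rm End}(\Lambda^{N-1}\CT)(w)=\bigoplus_{s=0}^{j}\IS_{\nu_s}\CT^*\otimes\CO(w)\ ,\qquad
 \nu_s=\big(1^s,0^{k-2-2s},(-1)^s\big)\ ,
\end{equation}
where $\IS_\nu$ denotes the representation of highest weight $\nu$.

The cohomology of each summand follows from Bott's theorem \cite{Bott}. One adds $\varrho=(k-2,\ldots,1,0)$ to the sequence $(w,\nu_s)$. If two entries coincide, all cohomology vanishes. Otherwise let $q$ be the number of inversions, and write the sequence in decreasing order as $\nu'+\varrho$. Then $H^q=\IS_{\nu'}\fh^*$ and the other groups vanish.

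In our case the first entry is $w+k-2$. The other entries are the integers from $k-2$ down to $-1$, with $k-2-s$ and $s-1$ omitted. The first entry can lie above this range, in one of the two gaps, or below it. The four possibilities are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Cohomology of the $s$-th summand of (\ref{pieri})}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 $w$ & $q$ & $\ve=w-q+k-1$ & normalizable classes\\
\hline
 $w\ge1$ & $0$ & $w+k-1\ge1$ & $\IS_{(w,\nu_s)}\fh^*$\\
 $-s$ & $s$ & $k-1-2s\ge1$ & $\Lambda^s\fh$\\
 $s+1-k$ & $k-2-s$ & $2s+2-k\le0$ & none\\
 $w\le-k$ & $k-2$ & $w+1<0$ & none\\
\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

No class lies in the window (\ref{window}), so the sector is unambiguous. By (\ref{master}), {\it the chiral primaries of unit monopole charge are exactly the following, with $0\le s<\min(N,k-N)$:}
\begin{equation}\label{res2}
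\begin{array}{llll}
 {\rm I.}\ & \big(\IS_{(w,\nu_s)}\fh^*\otimes W^{\otimes k}\big)^{\fS_k}\ ,\quad & q=0\ ,\quad & \Delta=k+w\quad(w\ge1)\ ,\\[2mm]
 {\rm II.}\ & \big(\Lambda^s\fh\otimes W^{\otimes k}\big)^{\fS_k}\ , & q=s\ , & \Delta=k-2s\ .
\end{array}
\end{equation}

Since $\Lambda^s\fh=V^{(k-s,1^s)}$, each space of type II is the irreducible representation of $gl(2|2)$ with hook diagram $(k-s,1^s)$, and is nonzero \cite{BR}. For $s=0$ it is the symmetric product of $k$ chiral fields attached to the monopole. For $s\ge1$ the states have zero orbital angular momentum and contain $s$ anti-chiral particles. In the free theory such a state would have $\Delta-Y\ge2s$. The interaction removes this excess exactly. The lowest chiral dimension at unit monopole charge is therefore
\begin{equation}
 \Delta_{\rm min}=k+2-2\min(N,k-N)\ .
\end{equation}
For example, at $N=2$ and $k=4$ there are local four-particle operators of dimension two.

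Formula (\ref{master}) also applies to the other sectors with $n=k$, in which one diagram is $\lambda_*$ and the other is small. These can depend on the condition at $Z$. For $N=2$, $k=4$, $\lambda=\lambda_*$ and $\mu=(2,2)$, we have $\gamma=\frac12$ and $\CF_w=\CT(w-\frac12)\otimes V^\mu$. The group $H^1(\IP^2,\CT(-2))=H^1(\IP^2,\Omega^1)$ is nonzero and has $\ve=\frac12$. By Sec.~3.5, this sector requires a four-body boundary condition. The presence of chiral operators of dimension $\frac32$ depends on how it is chosen.

\subsection{The superconformal index}

Following \cite{Nak,LLL}, we define the index of a sector by
\begin{equation}
 \CI_{\lambda\mu}={\rm Tr}_{\CH^{\rm chiral}_{\lambda\mu}}\Big[(-1)^{F}x^{\Delta+2J}y_1^{2m_1}y_2^{2m_2}\Big]\ ,
\end{equation}
where $m_1,m_2$ are the $SU(2)_1\times SU(2)_2$ weights and $F=q+n_F$. By (\ref{charges}), a chiral state of total weight $w$ has $\Delta+2J=3w+n+n_F$. The one-particle index is
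\begin{equation}
 f(x,y_1,y_2)=\frac{x\,(y_2+y_2^{-1})-x^2(y_1+y_1^{-1})}{1-x^3}\ .
\end{equation}
For a class function $\varphi$ on $\fS_n$ we write
\begin{equation}
 \langle\varphi\rangle=\frac1{n!}\sum_{g\in\fS_n}\varphi(g)\prod_{\text{cycles }C\text{ of }g}f\big(x^{|C|},y_1^{|C|},y_2^{|C|}\big)\ .
\end{equation}
The product is the graded trace of $g$ on $\IC[z_1,\ldots,z_n]\otimes W^{\otimes n}$. For small diagrams, (\ref{res1}) then gives
\begin{equation}\label{index1}
 \CI_{\lambda\mu}=x^{3(c(\lambda)-c(\mu))/k}\ \big\langle\chi^\lambda\chi^\mu\big\rangle\ ,
\end{equation}
where $\chi^\lambda$ is the character of $V^\lambda$.

In the monopole sector, Table~\ref{tab} shows that the normalizable classes are exactly those with $w\ge-j$. Each such weight contributes the full Euler characteristic of $\CF_w$. By (\ref{pieri}) we may replace $\Lambda^{N-1}\CT$ with $\Lambda^j\CT$. The sequence $0\to\CO(-1)\to\fh\to\CT\to0$ gives, in equivariant K-theory,
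\begin{equation}
 [\Lambda^j\CT]=\sum_{i=0}^j(-1)^i\big[\Lambda^{j-i}\fh\otimes\CO(-i)\big]\ .
\end{equation}
For $w\ge-j$ the line bundles $\CO(l)$ that occur in $\CF_w$ have $l\ge-2j\ge2-k$. Their Euler characteristic on $\IP^{k-2}$ is ${\rm Sym}^l\fh^*$, taken to be zero for $l<0$. The trace of $g\in\fS_k$ at weight $w$ is therefore the coefficient of $\tau^w$ in
\begin{equation}
 \frac{M(\tau)M(\tau^{-1})}{\det_\fh(1-\tau g)}\ ,\qquad
 M(\tau)=\sum_{i=0}^{j}(-\tau)^i\,\chi^{(k-j+i,\,1^{j-i})}(g)\ .
\end{equation}
This series has no terms below $\tau^{-j}$, so it needs no truncation. Setting $\tau=x^3$ and including the center of mass and the flavors, we obtain
\begin{equation}\label{index2}
 \CI_{\lambda_*\lambda_*}=\big\langle M(x^3)\,M(x^{-3})\big\rangle\ .
\end{equation}
The terms with $i=0$ in both factors give the counting of chiral letters. The other terms account for the fusion rule and for the operators of type II.

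Finally, both results are invariant under $N\to k-N$. For (\ref{index2}) this is manifest, because $N$ enters only through $j$. For (\ref{index1}) one also maps $(\lambda,\mu)$ to $(\mu^T,\lambda^T)$, and uses $c(\lambda^T)=-c(\lambda)$ and $\chi^{\lambda^T}={\rm sgn}\cdot\chi^\lambda$. This is what level-rank duality of the two gauge groups requires, in analogy with the matching for fundamental matter in \cite{Turner}. We did not use the duality in the derivation, so it is a check on the result.

\begin{thebibliography}{99}
\parskip 0.0cm

\bibitem{NS} Y.~Nishida and D.~T.~Son, ``{\it Nonrelativistic conformal field theories},'' Phys.\ Rev.\ D {\bf 76}, 086004 (2007) [arXiv:0706.3746].

\bibitem{Kom} Z.~Komargodski, X.~Lou, I.~Nagar, D.~Orlando, S.~Reffert and A.~Sever, ``{\it Anyon crystallization by statistics},'' arXiv:2609.25249.

\bibitem{ABJM} O.~Aharony, O.~Bergman, D.~L.~Jafferis and J.~Maldacena, ``{\it ${\cal N}=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals},'' arXiv:0806.1218.

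\bibitem{LLL} K.-M.~Lee, S.~Lee and S.~Lee, ``{\it Nonrelativistic superconformal M2-brane theory},'' arXiv:0902.3857.

\bibitem{NSY} Y.~Nakayama, M.~Sakaguchi and K.~Yoshida, ``{\it Non-relativistic M2-brane gauge theory and new superconformal algebra},'' arXiv:0902.2204.

\bibitem{Nak} Y.~Nakayama, ``{\it Index for non-relativistic superconformal field theories},'' JHEP {\bf 0810}, 083 (2008) [arXiv:0807.3344].

\bibitem{NR} Y.~Nakayama and S.-J.~Rey, ``{\it Observables and correlators in nonrelativistic ABJM theory},'' arXiv:0905.2940.

\bibitem{DTT1} N.~Doroud, D.~Tong and C.~Turner, ``{\it On superconformal anyons},'' arXiv:1511.01491.

\bibitem{DTT2} N.~Doroud, D.~Tong and C.~Turner, ``{\it The conformal spectrum of non-abelian anyons},'' arXiv:1611.05848.

\bibitem{ILO} S.~B.~Isakov, G.~Lozano and S.~Ouvry, ``{\it Non-abelian Chern-Simons particles in an external magnetic field},'' arXiv:hep-th/9902028.

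\bibitem{Turner} C.~Turner, ``{\it Bosonization in non-relativistic CFTs},'' arXiv:1712.07662.

\bibitem{Cheeger} J.~Cheeger, ``{\it On the Hodge theory of Riemannian pseudomanifolds},'' Proc.\ Symp.\ Pure Math.\ {\bf 36}, 91 (1980).

\bibitem{BL} J.~Br\"uning and M.~Lesch, ``{\it Hilbert complexes},'' J.\ Funct.\ Anal.\ {\bf 108}, 88 (1992).

\bibitem{DZ} N.~Dorey and D.~Zhang, ``{\it Superconformal quantum mechanics on K\"ahler cones},'' arXiv:1911.06787.

\bibitem{Ray} J.~Raeymaekers et al., ``{\it Index and localization for type B superconformal mechanics on singular spaces},'' arXiv:2412.04390.

\bibitem{Witten} E.~Witten, ``{\it Quantum field theory and the Jones polynomial},'' Commun.\ Math.\ Phys.\ {\bf 121}, 351 (1989).

\bibitem{LeeOh} T.~Lee and P.~Oh, ``{\it Non-abelian Chern-Simons quantum mechanics and non-abelian Aharonov-Bohm effect},'' Annals Phys.\ {\bf 235}, 413 (1994).

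\bibitem{BJP} D.~Bak, R.~Jackiw and S.-Y.~Pi, ``{\it Non-abelian Chern-Simons particles and their quantization},'' Phys.\ Rev.\ D {\bf 49}, 6778 (1994).

\bibitem{FSV} B.~Feigin, V.~Schechtman and A.~Varchenko, ``{\it On algebraic equations satisfied by hypergeometric correlators in WZW models I, II},'' Commun.\ Math.\ Phys.\ {\bf 163}, 173 (1994); {\bf 170}, 219 (1995).

\bibitem{Belkale} P.~Belkale, ``{\it Unitarity of the KZ/Hitchin connection on conformal blocks in genus 0 for arbitrary Lie algebras},'' arXiv:1101.5846.

\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, ``{\it Conformal field theory on universal family of stable curves with gauge symmetries},'' Adv.\ Stud.\ Pure Math.\ {\bf 19}, 459 (1989).

\bibitem{Deligne} P.~Deligne, ``{\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers},'' Lecture Notes in Math.\ {\bf 163}, Springer (1970).

\bibitem{BEG} Y.~Berest, P.~Etingof and V.~Ginzburg, ``{\it Finite-dimensional representations of rational Cherednik algebras},'' Int.\ Math.\ Res.\ Not.\ {\bf 2003}, 1053.

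\bibitem{Bott} R.~Bott, ``{\it Homogeneous vector bundles},'' Ann.\ Math.\ {\bf 66}, 203 (1957).

\bibitem{BR} A.~Berele and A.~Regev, ``{\it Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras},'' Adv.\ Math.\ {\bf 64}, 118 (1987).

\end{thebibliography}
\end{document}
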